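\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,bm,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{Them}{Theorem}[section]
\newtheorem{Defi}[Them]{Definition}
\newtheorem{Lem}[Them]{Lemma}
\newtheorem{Cor}[Them]{Corollary}
\newtheorem{Examp}[Them]{Example}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\numberwithin{equation}{section}

\title{A short proof of the hereditary freeness theorem for the extended Shi and Catalan arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakashima and Tsujie proved that the cones of the weighted extended Catalan arrangements of type A are hereditarily inductively free, and that the cones of the weighted extended Shi arrangements in $\ell$ variables are hereditarily free exactly when $\ell\leq5$. We give a short proof which uses only the addition-deletion theorem and needs no computer. We describe both families, and all their restrictions, by overlapping segments of integers, and we treat them by a single induction. The proof also shows that the Shi cones with $\ell\leq5$ are hereditarily inductively free.
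\end{abstract}

\section{Introduction}
We work over a field $\mathbb{K}$ of characteristic zero and follow the terminology of \cite{OT}. An arrangement $\A$ is a finite set of affine hyperplanes in $\mathbb{K}^{\ell}$. Its flats are the nonempty intersections of its members, including $\mathbb{K}^{\ell}$ itself. The restriction $\A^X$ to a flat $X$ consists of the hyperplanes of $X$ of the form $H\cap X$ with $H\in\A$. The cone $c\A$ is the central arrangement obtained by homogenizing the equations of $\A$ with a new variable $z$ and adding $\{z=0\}$. A central arrangement is free if its module of logarithmic derivations is free, and then the degrees of a homogeneous basis form its multi-set of exponents. It is hereditarily free if its restriction to every flat is free.

Freeness does not imply hereditary freeness, by an example of Edelman and Reiner \cite{ER-Orlik}. On the other hand, Coxeter arrangements are hereditarily free by Orlik and Terao \cite{OT-hered}, and so are complex reflection arrangements by Hoge and R\"ohrle \cite{HR}.

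We are concerned with two families of deformations of the braid arrangement. For $\ell\geq2$ and $\bm{n}=(n_1,\dots,n_\ell)\in\mathbb{Z}_{\geq0}^{\ell}$, put
\begin{align*}
\mathcal{C}(\bm{n})&:=\{\{x_i-x_j=c\}\mid i<j,\ c\in\mathbb{Z},\ -n_i\leq c\leq n_j\},\\
\mathcal{S}(\bm{n})&:=\{\{x_i-x_j=c\}\mid i<j,\ c\in\mathbb{Z},\ -n_i\leq c\leq n_j+1\}.
\end{align*}
Constant tuples give the extended Catalan and Shi arrangements of type A. Their cones are free by the addition-deletion arguments of Edelman and Reiner \cite{ER-tilings} and Athanasiadis \cite{Ath-free}, and Yoshinaga \cite{Yos} proved the same for all root systems. M\"ucksch, R\"ohrle and Tran \cite{MRT} studied their restrictions along special flags.

Nakashima and Tsujie \cite[Theorem 4.1]{NT} proved that $c\mathcal{C}(\bm{n})$ is always hereditarily inductively free, and that $c\mathcal{S}(\bm{n})$ is hereditarily free if and only if $\ell\leq5$. (In their notation these are the cones of $\A(\bm{n},G)$ for the edgeless digraph and the transitive tournament.) For the Shi case they first characterize the digraphs $G$ for which $c\A(\bm{n},G)$ is free. This step uses Yoshinaga's criterion \cite{Yos}, the results of Abe, Nuida and Numata \cite{ANN} and Abe \cite{Abe} on signed eliminable graphs, and a table of the sixteen digraphs on three vertices. They then check the restrictions for $\ell\leq5$ by computer.

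The aim of this paper is to prove the theorem of Nakashima and Tsujie, for all $\bm{n}$, without these ingredients. Their characterization for general digraphs is neither used nor reproved. We replace digraphs by segments, where a \emph{segment} is a nonempty set of the form $[a,b]:=\{y\in\mathbb{Z}\mid a\leq y\leq b\}$ with $a,b\in\mathbb{Z}$.

\begin{Defi}
Fix a positive integer $p$. The \emph{shifts} of a segment $I$ are the segments $I+pc$ with $c\in\mathbb{Z}$. We call $I$ \emph{whole} if $p$ divides $|I|$. For a tuple $\bm{I}=(I_1,\dots,I_\ell)$ of segments, we set
\[
\A(\bm{I}):=\{\{x_i-x_j=c\}\mid i\neq j,\ c\in\mathbb{Z},\ (I_i+pc)\cap I_j\neq\emptyset\}.
\]
\end{Defi}

Restricting $\A(\bm{I})$ to a hyperplane amounts to taking the union of two overlapping segments. We prove that $c\A(\bm{I})$ is inductively free whenever at most two of the segments are not whole. For $\mathcal{C}(\bm{n})$ we have $p=1$, so every segment is whole. For $\mathcal{S}(\bm{n})$ we start from $\ell$ whole segments, and at least six are needed to form three separate unions. This explains the bound $\ell\leq5$.

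Several ideas come from earlier work. The plan of working in a class closed under restriction is that of \cite{NT}, and so is the flat which we use for $\ell\geq6$. For $p=1$ our induction is essentially the proof of \cite[Theorem 2.10]{NT}. Reading coordinates as positions of intervals or blocks is familiar from Stanley's work on interval orders \cite{Sta} and from the finite field method \cite{Ath-char,CLW}. What we add is the description of the restrictions by segments with a period $p$, together with Theorem \ref{thm-free}.

Section \ref{sec-res} describes the restrictions of $\A(\bm{I})$, and Section \ref{sec-free} contains the induction. In Section \ref{sec-main} we deduce the theorem of Nakashima and Tsujie.

\section{The arrangements $\A(\bm{I})$ and their restrictions}\label{sec-res}
We identify arrangements which differ by an affine change of coordinates. Thus we may permute the segments, which permutes the coordinates, and we may replace a segment by one of its shifts, which translates a coordinate. Note that
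\begin{equation}\label{eq-meet}
([a,b]+pc)\cap[a',b']\neq\emptyset\iff a'-b\leq pc\leq b'-a.
\end{equation}

\begin{Examp}\label{ex-model}
(1) Let $p=1$ and $I_i=[0,n_i]$. Then $\A(\bm{I})=\mathcal{C}(\bm{n})$ by \eqref{eq-meet}.

(2) Let $p=\ell$ and $I_i=[i,\ i-1+\ell(n_i+1)]$. These segments are whole. For $i<j$, condition \eqref{eq-meet} reads
\[
(j-i+1)-\ell(n_i+1)\leq \ell c\leq(j-i-1)+\ell(n_j+1).
\]
Since $0<j-i<\ell$, this is equivalent to $-n_i\leq c\leq n_j+1$. Hence $\A(\bm{I})=\mathcal{S}(\bm{n})$.
\end{Examp}

\begin{Lem}\label{lem-res}
Let $H=\{x_s-x_t=w\}\in\A(\bm{I})$. In the coordinates $x_i$ $(i\neq s)$ on $H$, we have $\A(\bm{I})^H=\A(\bm{J})$, where $\bm{J}$ is obtained by deleting $I_s$ and replacing $I_t$ by $(I_s+pw)\cup I_t$.
\end{Lem}
\begin{proof}
The union is a segment because its two parts meet. Let $i\neq s,t$. On $H$, the equation $x_i-x_t=c$ is the same as $x_i-x_s=c-w$. So it occurs in $\A(\bm{I})^H$ if and only if $I_i+pc$ meets $I_t$ or $I_s+pw$. The equations involving neither $x_s$ nor $x_t$ are unchanged, and those involving both contribute nothing.
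\end{proof}

Each application of the lemma merges two indices and leaves the other segments untouched. By iterating it we obtain the following.

\begin{Cor}\label{cor-res}
Let $X$ be a flat of $\A(\bm{I})$. There are a partition of $\{1,\dots,\ell\}$ into $\dim X$ blocks and a tuple $\bm{J}$, with one segment for each block, such that $\A(\bm{I})^X=\A(\bm{J})$. The segment of a singleton block $\{i\}$ is $I_i$.
\end{Cor}

\section{Freeness for $\A(\bm{I})$}\label{sec-free}
We use the addition-deletion theorem in the following form.

\begin{Them}[Terao \cite{Terao}; see Theorems 4.46 and 4.51 in \cite{OT}]\label{thm-AD}
Let $\A$ be a central arrangement and let $H\in\A$. Suppose that $\A':=\A\setminus\{H\}$ is free. Then $\A$ is free if and only if $\A^H$ is free and $\exp(\A^H)\subseteq\exp(\A')$ as multi-sets. In that case, if $\exp(\A')=\exp(\A^H)\cup\{d\}$, then $\exp(\A)=\exp(\A^H)\cup\{d+1\}$.
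\end{Them}

Inductive freeness is defined recursively. Empty arrangements are inductively free, and so is $\A$ if, for some $H\in\A$, both $\A'$ and $\A^H$ are inductively free and $\exp(\A^H)\subseteq\exp(\A')$. We apply this to cones, using that $(c\B)^{cX}=c(\B^X)$ for a flat $X$ of an affine arrangement $\B$, where $cX$ is the homogenization of $X$.

For segments $I$ and $J$, let $h(I,J)=h(J,I)$ be the number of shifts of $J$ which meet $I$. We need two facts.
\begin{itemize}
\item[(a)] If $J$ is whole, then every integer lies in exactly $|J|/p$ shifts of $J$. Indeed, $J$ contains $|J|/p$ members of each residue class modulo $p$.
\item[(b)] We have $h([a,b+pd],J)=h([a,b],J)+d$ for every $d\in\mathbb{Z}_{\geq0}$, by \eqref{eq-meet}.
\end{itemize}

\begin{Them}\label{thm-free}
Let $\ell\geq1$, and suppose that $I_j$ is whole for all $j\geq3$. Put $\lambda_i:=|I_i|/p$. Then $c\A(\bm{I})$ is inductively free with exponents $\{0,1,e_2,\dots,e_\ell\}$, where
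\begin{equation}\label{eq-exp}
e_j:=\sum_{i<j}\bigl(h(I_i,I_j)-\lambda_j\bigr)+\sum_{i\geq j}\lambda_i.
\end{equation}
\end{Them}
\begin{proof}
If $\ell=1$, the cone is one line in $\mathbb{K}^2$ and the assertion is clear. Let $\ell\geq2$. We use induction on $\sum_i|I_i|$, removing the last point $b$ of $I_1$.

\medskip
\emph{Case 1: $I_1=\{b\}$.}
Let $\bm{I}':=(I_2,\dots,I_\ell)$. By (a), the term with $i=1$ in \eqref{eq-exp} vanishes for $j\geq3$. So the induction hypothesis says that $c\A(\bm{I}')$ is inductively free with exponents $\{0,1,e_3,\dots,e_\ell\}$. Let $\B\subseteq\A(\bm{I})$ consist of the hyperplanes not involving $x_1$. It is $\A(\bm{I}')$ with one unused coordinate, so $c\B$ is inductively free with one extra exponent $0$.

Add the other hyperplanes $H=\{x_1-x_j=c\}$ to $\B$ one at a time. For each of them $I_1+pc\subseteq I_j$, so $\A(\bm{I})^H=\A(\bm{I}')$ by Lemma \ref{lem-res}. All members of this restriction are already cut out on $H$ by $\B$. Hence the restriction at every step is $\A(\bm{I}')$, and every step preserves inductive freeness and raises the extra exponent by one. The number of steps is $h(I_1,I_2)+\sum_{j\geq3}\lambda_j=e_2$, as required.

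\medskip
\emph{Case 2: $|I_1|\geq2$.}
Let $I_1':=I_1\setminus\{b\}$ and $\bm{I}':=(I_1',I_2,\dots,I_\ell)$, and let $e_j'$ be the numbers \eqref{eq-exp} for $\bm{I}'$. A segment meets $I_1$ but not $I_1'$ exactly when it begins at $b$. Let $K$ be the set of $k\geq2$ such that some shift of $I_k$ begins at $b$. We may assume that $I_k$ itself begins at $b$ for each $k\in K$. Then
\[
\A(\bm{I})=\A(\bm{I}')\sqcup\{H_k\mid k\in K\},\qquad H_k:=\{x_1=x_k\}.
\]
Moreover $e_j=e_j'+1$ for $j\in K$, and $e_j=e_j'$ for $j\notin K$.

The cone $c\A(\bm{I}')$ is inductively free with exponents $\{0,1,e_2',\dots,e_\ell'\}$ by the induction hypothesis. We add the $H_k$ in decreasing order of $k$. The addition of $H_k$ should change $e_k'$ into $e_k$ in the multi-set $\{0,1,e_2',\dots,e_k',e_{k+1},\dots,e_\ell\}$. By Theorem \ref{thm-AD}, it suffices to show that the cone of the restriction to $H_k$ at this step is inductively free with exponents
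\begin{equation}\label{eq-goal}
\{0,1,e_2',\dots,e_{k-1}',e_{k+1},\dots,e_\ell\}.
\end{equation}

A hyperplane $H_j$ which has not yet been added has the same intersection with $H_k$ as $\{x_j=x_k\}$, and the latter belongs to $\A(\bm{I}')$ because $b\in I_j\cap I_k$. So the restriction in question is $\A(\bm{I})^{H_k}$. By Lemma \ref{lem-res} it equals $\A(\bm{I}'')$, where $\bm{I}''$ is obtained by deleting $I_k$ and replacing $I_1$ by $U:=I_1\cup I_k$. Since $|U|=|I_1|+|I_k|-1$, the induction hypothesis applies to $\bm{I}''$. Let $e_j''$ $(j\neq1,k)$ be its numbers \eqref{eq-exp}, where the segments keep their old indices.
\begin{itemize}
\item Let $2\leq j<k$. Then $I_k$ is whole, and $U$ is $I_1'$ prolonged by $p\lambda_k$ points. By (b),
\[
h(U,I_j)=h(I_1',I_j)+\lambda_k.
\]
This makes up for the loss of $\lambda_k$ from the second sum in \eqref{eq-exp}, so $e_j''=e_j'$.
\item Let $j>k$. Then $I_j$ is whole. A shift of $I_j$ meets both $I_1$ and $I_k$ exactly when it contains $b$. By (a),
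\[
h(U,I_j)-\lambda_j=\bigl(h(I_1,I_j)-\lambda_j\bigr)+\bigl(h(I_k,I_j)-\lambda_j\bigr),
\]
so $e_j''=e_j$.
\end{itemize}
Thus the exponents of $c\A(\bm{I}'')$ are \eqref{eq-goal}.
\end{proof}

\section{The extended Shi and Catalan arrangements}\label{sec-main}
A central arrangement is hereditarily inductively free if its restriction to every flat is inductively free. We now prove \cite[Theorem 4.1]{NT}, with a stronger conclusion for $\ell\leq5$ in part (2).

\begin{Them}\label{thm-main}
Let $\ell\geq2$ and $\bm{n}\in\mathbb{Z}_{\geq0}^{\ell}$.
\begin{itemize}
\item[(1)] The cone $c\mathcal{C}(\bm{n})$ is hereditarily inductively free.
\item[(2)] The cone $c\mathcal{S}(\bm{n})$ is hereditarily inductively free if $\ell\leq5$, and it is not hereditarily free if $\ell\geq6$.
\end{itemize}
\end{Them}
\begin{proof}
The restriction of either cone to a flat inside $\{z=0\}$ is a braid arrangement, and these are inductively free \cite[Section 4.3]{OT}. Every other restriction is the cone of $\mathcal{C}(\bm{n})^X$ or $\mathcal{S}(\bm{n})^X$ for an affine flat $X$. By Example \ref{ex-model} and Corollary \ref{cor-res}, it has the form $c\A(\bm{J})$.

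(1) Here $p=1$, so all segments of $\bm{J}$ are whole and Theorem \ref{thm-free} applies.

(2) Let $\ell\leq5$. A partition of $\{1,\dots,\ell\}$ has at most two blocks which are not singletons. So at most two segments of $\bm{J}$ are not whole. We list them first and apply Theorem \ref{thm-free}.

Now let $\ell\geq6$. By the definition of $\mathcal{S}(\bm{n})$, its restriction to $\{x_6=\dots=x_\ell\}$ is $\mathcal{S}(n_1,\dots,n_5,\max_{i\geq6}n_i)$. Hence we may assume that $\ell=p=6$. Following \cite{NT}, consider the flat
\[
X=\{x_1-x_4=n_4+1,\quad x_3-x_6=n_6+1,\quad x_5-x_2=n_2\}.
\]
Put $\alpha:=n_1+n_4+2$, $\beta:=n_3+n_6+2$, $\gamma:=n_2+n_5+1$ and $N:=\alpha+\beta+\gamma$. Lemma \ref{lem-res} gives $\mathcal{S}(\bm{n})^X=\A(P,Q,R)$, where
\begin{align*}
P&=I_4\cup(I_1+6(n_4+1))=[4,\,6\alpha],\\
Q&=I_6\cup(I_3+6(n_6+1))=[6,\,6\beta+2],\\
R&=I_2\cup(I_5+6n_2)=[2,\,6\gamma+4].
\end{align*}
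Shorten $R$ to the whole segment $R':=[2,6\gamma+1]$. The only shift of $P$ or $Q$ which begins in $R\setminus R'$ is $P+6\gamma$. So $\A(P,Q,R')$ is obtained from $\A(P,Q,R)$ by deleting one hyperplane $H$, and
\[
\A(P,Q,R)^H=\A(Q,U),\qquad U:=R\cup(P+6\gamma)=[2,\,6(\alpha+\gamma)].
\]
From \eqref{eq-meet} we read off
\begin{align*}
h(P,Q)&=\alpha+\beta-1,& h(P,R')&=\alpha+\gamma-1,\\
h(Q,R')&=\beta+\gamma,& h(Q,U)&=N.
\end{align*}
By Theorem \ref{thm-free}, the deletion $c\A(P,Q,R')$ is free with exponents $\{0,1,N-1,N-1\}$, and the restriction $c\A(Q,U)$ is free with exponents $\{0,1,N\}$. The second multi-set is not contained in the first. By Theorem \ref{thm-AD}, the cone of $\mathcal{S}(\bm{n})^X$ is not free.
\end{proof}

\noindent
{\it Remark.}
A partition of $\{1,\dots,\ell\}$ into at least $\ell-2$ blocks also has at most two blocks which are not singletons. So for every $\ell$, the restrictions of $c\mathcal{S}(\bm{n})$ to flats of codimension at most two are inductively free. In particular, the codimension three of the flat $X$ above is the least possible.

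\medskip
Taking $\bm{n}$ constant gives the classical case.

\begin{Cor}
The cones of the extended Catalan arrangements of type $A_{\ell-1}$ are hereditarily inductively free. For the cone of an extended Shi arrangement of type $A_{\ell-1}$, hereditary freeness and hereditary inductive freeness are both equivalent to $\ell\leq5$.
\end{Cor}

\end{document}
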